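\documentclass[11pt]{amsart}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[The normality criterion for weighted dependency graphs]
{An elementary proof of the normality criterion\\ for weighted dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

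\begin{document}

\begin{abstract}
Féray's criterion for weighted dependency graphs gives central limit theorems
for sums of weakly dependent random variables.
Its proof relies on Prim's algorithm and on a theorem of Janson,
which in turn relies on Marcinkiewicz's theorem on characteristic functions.
We give a short proof of the full criterion that quotes none of these results.
It rests on two facts: a tree has leaves,
and $|\EE[V^2]|\le \EE[|V|^2]$ for a complex random variable $V$.
The only limit theorem used is the method of moments.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background: normality from dependency graphs}
A dependency graph records which subfamilies of a family of random variables are independent.
Janson \cite{Janson} showed that a sum of bounded variables is asymptotically normal
when the degrees in this graph are small enough compared with the standard deviation of the sum.
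Mikhailov \cite{Mikhailov} later refined this criterion.

In many combinatorial models no two summands are independent, although most pairs nearly are.
To handle such models, Féray \cite{Feray} put weights on the edges
and required each joint cumulant to be bounded in terms of a spanning tree of maximal weight.
The main theorem of his paper \cite[Theorem 4.11]{Feray} is a normality criterion in this setting.
He applied it to pair partitions, random graphs, permutations, the exclusion process and Markov chains.
The method has since been used for the Ising model \cite{DousseFeray}
and for pattern counts in conjugacy classes \cite{FerayKammoun}.

\subsection{Overview of the proof}
We prove this criterion under its original hypotheses, with convergence of all moments;
see Theorem~\ref{thm:main}. As in \cite{Feray}, there are two steps.

The first is to bound the cumulants of the sum.
Deleting a leaf from a spanning tree bounds the total contribution of lists of length $r+1$
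by that of lists of length $r$.
The resulting estimate shows that the cumulants of the standardized sum
tend to $0$ from some order $s$ onwards.

The second is to treat the orders $3,\dots,s-1$.
If one of these cumulants did not tend to $0$, a rescaling would produce
a polynomial $P$ of degree at least $3$ as the limit of the cumulant generating series.
Applying $|\EE[V^2]|\le \EE[|V|^2]$ to a truncated exponential gives
$\re P(z)\le P(\re z)$, and no such polynomial satisfies this inequality.

\subsection{Comparison with earlier proofs}
For the first step, the proof in \cite{Feray} uses the correctness of Prim's algorithm
to factor the maximal tree weight along an ordering of the vertices \cite[Lemma 3.3]{Feray}.
It then compares the sum over all lists with a sum over suitably ordered lists
\cite[Lemma 4.10]{Feray}.
Here a single recursion replaces the algorithm and the reordering,
and it improves the bound on the $r$-th cumulant by a factor $2^{r-1}$.
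Summing over a tree one leaf at a time is a standard device in cluster expansions.
For cumulant bounds by sums over spanning trees,
see \cite[Section 5]{FMN} and \cite[Section 5.1]{CoppiniRuszel}.

For the second step, \cite{Feray} quotes \cite[Theorem 1]{Janson}.
The shortest proof of that result known to us is the one in Soshnikov \cite[Lemma 3]{Soshnikov}.
It rescales the variables, takes a limit point of their cumulants,
and quotes Marcinkiewicz's theorem \cite{Marcinkiewicz}.
To complete this route, one must realize the limit point as the cumulant sequence
of a probability law, show that this law has an entire characteristic function,
and then prove Marcinkiewicz's theorem;
see \cite[Chapter 7]{Lukacs}, or \cite{Forre} for a recent account of the last two points.
We work instead with finite sums in the original variables.
No auxiliary limit law is constructed, so that
tightness, uniform integrability and analytic characteristic functions
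are not needed in this step.

Two ideas in the second step are borrowed.
The rescaling is that of Janson and Soshnikov.
The inequality $\re P(z)\le P(\re z)$ is the classical ridge property,
and testing it on the leading term of $P$ is a classical way to prove Marcinkiewicz's theorem.
That positivity alone suffices for results of this kind is also known,
even for noncommuting variables \cite{BaumannHegerfeldt}.
What we contribute is the short direct proof of the criterion, not the intermediate statements.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation.
\item Section~\ref{sec:trees} contains the inequality on spanning trees.
\item Section~\ref{sec:low} shows that cumulants of high order control those of low order.
\item Section~\ref{sec:wdg} states and proves the criterion.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Cumulants and moments}
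Consider real random variables with finite moments of all orders.
The {\em joint cumulant} $\ka(X_1,\dots,X_r)$ is the coefficient of $t_1\cdots t_r$
in the formal power series $\log\EE[\exp(t_1X_1+\dots+t_rX_r)]$.
It is symmetric and multilinear.
We write $\ka_r(X)=\ka(X,\dots,X)$, with $r$ arguments.
Thus $\ka_1$ is the mean, $\ka_2$ is the variance,
and $\ka_r(aX+b)=a^r\ka_r(X)$ for $r\ge2$.
As formal power series,
\begin{equation}
\sum_{k\ge0}\EE[X^k]\,\frac{z^k}{k!}=\exp\bigg(\sum_{r\ge1}\ka_r(X)\,\frac{z^r}{r!}\bigg).
\label{eq:moments}
\end{equation}
In particular, $\EE[X^k]$ is a fixed polynomial in $\ka_1(X),\dots,\ka_k(X)$.

We use the {\em method of moments} in its textbook form \cite[Section 30]{Billingsley}:
if every moment of $Z_n$ converges to the corresponding moment of $\N(0,1)$,
then $Z_n$ converges in distribution to $\N(0,1)$.

\subsection{Weighted graphs}
A {\em weighted graph} on a finite nonempty set $A$ is a symmetric function
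$w:A\times A\to[0,1]$ with $w(\alpha,\alpha)=1$ for all $\alpha$.
A missing edge has weight $0$.
For a list $\ba=(\alpha_1,\dots,\alpha_r)\in A^r$, in which repetitions are allowed,
and for $\beta\in A$, put
\[
\MM(\ba)=\max_{\tau}\prod_{\{i,j\}\in\tau}w(\alpha_i,\alpha_j),
\qquad
W(\beta,\ba)=\max_{1\le i\le r}w(\beta,\alpha_i),
\]
where $\tau$ ranges over the trees with vertex set $\{1,\dots,r\}$.
For $r=1$ we have $\MM(\ba)=1$.
Neither quantity depends on the order of the list.
In the language of \cite{Feray}, $\MM(\ba)$ is the maximal weight of a spanning tree
of the graph induced on the multiset $\{\alpha_1,\dots,\alpha_r\}$.

\section{Spanning trees}
\label{sec:trees}

Write $\ba^{(i)}$ for the list $\ba$ with its $i$-th entry deleted.

\begin{lemma}
\label{lem:leaf}
For $r\ge1$ and $\ba\in A^{r+1}$,
\[
2\,\MM(\ba)\le\sum_{i=1}^{r+1}W\big(\alpha_i,\ba^{(i)}\big)\,\MM\big(\ba^{(i)}\big).
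\]
\end{lemma}

\begin{proof}
Take a tree of weight $\MM(\ba)$, and let $i$ be a leaf.
The edge at $i$ has weight at most $W(\alpha_i,\ba^{(i)})$.
The other edges form a tree on the remaining positions,
of weight at most $\MM(\ba^{(i)})$.
So the $i$-th summand is at least $\MM(\ba)$.
There are at least two leaves, and all summands are nonnegative.
\end{proof}

\section{Cumulants of low order}
\label{sec:low}

In this section, $U_n$ and $Z_n$ are real random variables with finite moments of all orders.

\subsection{Polynomial limits}

\begin{lemma}
\label{lem:poly}
Assume that $\ka_r(U_n)$ has a finite limit $c_r$ for every $r\ge1$,
and that only finitely many $c_r$ are nonzero.
Then the polynomial $P(z)=\sum_{r\ge1}c_rz^r/r!$ has degree at most $2$.
\end{lemma}

\begin{proof}
Write $e^{P(z)}=\sum_{k\ge0}\mu_kz^k/k!$.
This series converges absolutely for every complex $z$,
and $\EE[U_n^k]\to\mu_k$ by \eqref{eq:moments}.
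The binomial formula gives
\begin{equation}
e^{P(y+z)}=\sum_{j,k\ge0}\mu_{j+k}\,\frac{y^jz^k}{j!\,k!}
\qquad(y,z\in\mathbb{C}).
\label{eq:double}
\end{equation}
The double series converges absolutely, since the moduli of its terms
sum to $\sum_k|\mu_k|(|y|+|z|)^k/k!$.

Fix $z\in\mathbb{C}$ and $m\ge0$, and apply $|\EE[V^2]|\le\EE[V\overline{V}]$
to $V=\sum_{j=0}^m(zU_n)^j/j!$.
Both sides involve finitely many moments of $U_n$, so letting $n\to\infty$ gives
\[
\bigg|\sum_{j,k=0}^m\mu_{j+k}\,\frac{z^jz^k}{j!\,k!}\bigg|
\le\sum_{j,k=0}^m\mu_{j+k}\,\frac{z^j\,\overline{z}^{\,k}}{j!\,k!}.
\]
Now let $m\to\infty$. By \eqref{eq:double}, $|e^{P(2z)}|\le e^{P(z+\overline z)}$.
Replacing $z$ by $z/2$, we obtain
\begin{equation}
\re P(z)\le P(\re z)\qquad(z\in\mathbb{C}).
\label{eq:ridge}
\end{equation}

Suppose that $P$ has leading term $az^d$ with $d\ge3$.
The equation $a\omega^d=|a|$ has $d$ distinct solutions on the unit circle,
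so it has a nonreal solution $\omega$, and then $|\re\omega|<1$.
Put $z=t\omega$ in \eqref{eq:ridge}, divide by $t^d$ and let $t\to+\infty$.
This yields $|a|\le a(\re\omega)^d<|a|$, a contradiction.
\end{proof}

\subsection{Rescaling}
The following is the case of \cite[Theorem 1]{Janson} that we need.

\begin{proposition}
\label{prop:low}
Let $Z_n$ have mean $0$ and variance $1$, and let $s\ge3$ be an integer.
If $\ka_r(Z_n)\to0$ for all $r\ge s$, then $\ka_r(Z_n)\to0$ for all $r\ge3$.
\end{proposition}

\begin{proof}
Put $\lambda_n=\max_{3\le r\le s}|\ka_r(Z_n)|^{1/r}$.
If $\lambda_n$ does not tend to $0$, pass to a subsequence on which $\lambda_n\ge\delta>0$.
The variables $U_n=Z_n/\lambda_n$ are centered and satisfy
\[
0\le\ka_2(U_n)\le\delta^{-2},\qquad
\max_{3\le r\le s}|\ka_r(U_n)|=1,\qquad
\ka_r(U_n)\to0\quad(r>s).
\]
Along a further subsequence, $\ka_2(U_n),\dots,\ka_s(U_n)$ converge too.
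The limits $c_r$ vanish for $r>s$, and $\max_{3\le r\le s}|c_r|=1$.
This contradicts Lemma~\ref{lem:poly}.
\end{proof}

\section{Weighted dependency graphs}
\label{sec:wdg}

\subsection{Definition and a bound on cumulants}
Let $\{Y_\alpha,\alpha\in A\}$ be a finite family of real random variables
on one probability space, with finite moments of all orders.
Let $\bm{C}=(C_r)_{r\ge1}$ be a sequence of positive numbers
and $\Psi$ a positive function on multisets of elements of $A$.
We view $\Psi$ as a symmetric function of lists.

\begin{definition}[{\cite[Definition 4.5]{Feray}}]
A weighted graph $w$ on $A$ is a $(\Psi,\bm{C})$ weighted dependency graph
for this family if, for all $r\ge1$ and $\ba\in A^r$,
\begin{equation}
|\ka(Y_{\alpha_1},\dots,Y_{\alpha_r})|\le C_r\,\Psi(\ba)\,\MM(\ba).
\label{eq:def}
\end{equation}
\end{definition}

The criterion is expressed through the quantities
\begin{equation}
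R=\sum_{\alpha\in A}\Psi(\alpha),\qquad
T_r=\max_{\bg\in A^r}\ \sum_{\beta\in A}W(\beta,\bg)\,\frac{\Psi(\bg,\beta)}{\Psi(\bg)}
\quad(r\ge1),
\label{eq:RT}
\end{equation}
where $(\bg,\beta)$ is the list $\bg$ followed by $\beta$.

\begin{lemma}
\label{lem:bound}
If \eqref{eq:def} holds, then $X=\sum_{\alpha\in A}Y_\alpha$ satisfies
\[
|\ka_r(X)|\le C_r\,\frac{r!}{2^{r-1}}\,R\,T_1\cdots T_{r-1}\qquad(r\ge1).
\]
\end{lemma}

\begin{proof}
Put $S_r=\sum_{\ba\in A^r}\Psi(\ba)\MM(\ba)$.
Then $S_1=R$, and $|\ka_r(X)|\le C_rS_r$ by multilinearity and \eqref{eq:def}.
Multiply the inequality of Lemma~\ref{lem:leaf} by $\Psi(\ba)$ and sum over $\ba\in A^{r+1}$.
Since $\Psi$ is symmetric, the $r+1$ values of $i$ contribute equally, so
\[
2S_{r+1}\le(r+1)\sum_{\bg\in A^r}\MM(\bg)\sum_{\beta\in A}W(\beta,\bg)\,\Psi(\bg,\beta)
\le(r+1)\,T_r\,S_r.
\]
The bound follows by induction on $r$.
\end{proof}

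\subsection{The criterion for asymptotic normality}

\begin{theorem}[{\cite[Theorem 4.11]{Feray}}]
\label{thm:main}
For each $n$, let $\{Y_{n,i},1\le i\le N_n\}$ be a family of random variables
with finite moments, admitting a $(\Psi_n,\bm{C})$ weighted dependency graph,
where $\bm{C}$ does not depend on $n$.
Define $R_n$ and $T_{r,n}$ by \eqref{eq:RT}.
Put $X_n=\sum_{i=1}^{N_n}Y_{n,i}$ and $\sigma_n^2=\Var(X_n)>0$.
Suppose that, for some positive numbers $D_r$ and $Q_n$ and some integer $s\ge3$,
\[
T_{r,n}\le D_r\,Q_n\quad\text{for all $r$ and $n$},
\qquad\text{and}\qquad
\Big(\frac{R_n}{Q_n}\Big)^{1/s}\,\frac{Q_n}{\sigma_n}\to0.
\]
Then $Z_n=(X_n-\EE X_n)/\sigma_n$ converges to $\N(0,1)$,
in distribution and with all its moments.
\end{theorem}

\begin{proof}
Put $q_n=Q_n/\sigma_n$ and $\eps_n=(R_n/Q_n)\,q_n^s$, so that $\eps_n\to0$.
Lemma~\ref{lem:bound} gives constants $K_r$, independent of $n$, such that
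\[
|\ka_r(Z_n)|\le K_r\,\frac{R_nQ_n^{r-1}}{\sigma_n^r}=K_r\,\eps_n\,q_n^{r-s}
\qquad(r\ge2).
\]
For $r=2$ this says $q_n^{s-2}\le K_2\,\eps_n$, so $q_n\to0$.
Hence $\ka_r(Z_n)\to0$ for all $r\ge s$, and by Proposition~\ref{prop:low} for all $r\ge3$.
Since $Z_n$ has mean $0$ and variance $1$, \eqref{eq:moments} shows that
its moments converge to those with exponential generating series $e^{z^2/2}$,
which are the moments of $\N(0,1)$.
The method of moments completes the proof.
\end{proof}

\begin{remark}
Some form of Lemma~\ref{lem:poly} cannot be avoided,
because the criterion itself implies the cumulant version of Marcinkiewicz's theorem.
Indeed, let $Y$ have finite moments, variance $1$, and $\ka_r(Y)=0$ for all $r\ge s$, where $s\ge3$.
Take $N_n=1$, $Y_{n,1}=Y$, $C_r=1+|\ka_r(Y)|$,
and $\Psi_n(\ba)=n^{s-1-r}$ for the list $\ba$ of length $r$.
Then \eqref{eq:def} holds, $R_n=n^{s-2}$ and $T_{r,n}=1/n$.
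With $Q_n=1/n$ we have $(R_n/Q_n)^{1/s}Q_n/\sigma_n=n^{-1/s}\to0$,
and the theorem says that $Y$ is Gaussian.
\end{remark}

\end{document}
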